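\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[small]{titlesec}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear, open={(}, close={)}}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black, urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\title{\bf \Large Optimal choice under $f$-information:\\ duality, descent, and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

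\begin{abstract}
We give a short proof of the theorem of Bloedel, Denti, and Pomatto that characterizes optimal stochastic choice under $f$-information costs. The assumptions and conclusions are unchanged. The proof minimizes the maximum of finitely many differentiable functions, one for each action, and then applies the Fenchel--Young inequality. It needs no value function, no theorem on Lagrange multipliers, and no minimax theorem.
\end{abstract}

\section{Introduction}

A rationally inattentive agent decides how closely her action should track an unknown state, and pays for the information this requires. To solve such a model is to find one distribution over actions for every state. Since the cost ties these distributions together, applications depend on results that describe the solution with fewer unknowns.

For the mutual information cost of \citet{sims2003}, such a description is due to \citet{mm2015} and \citet{cdl2019}. \citet{bdp2025}, henceforth BDP, extend it to $f$-information, a family that contains both the posterior-separable costs of \citet{cdl2022} and the informativity measures of \citet{csiszar1972}. Their main theorem says that the optimal choice rules are exactly those of the form
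\[
    P_\theta(a)=\alpha(a)\,\nabla_\theta f^\star(a\pi-\lambda),
\]
where $f^\star$ is the conjugate of the function generating the cost, $a\pi$ is the payoff vector of action $a$ weighted by the prior, and $(\alpha,\lambda)$ is a saddle point of an auxiliary problem.

In this paper, we give a shorter and more elementary proof of that theorem. BDP start from an optimal choice rule and recover $\lambda$ from the theory of constrained optimization. We find $\lambda$ first, from a problem that has no constraints.

\bigskip

In the first part of the argument, we attach to each action the function
\[
    F_a(\lambda)=f^\star(a\pi-\lambda)+\sum_{\theta}\lambda(\theta)
\]
and minimize $\max_a F_a$. At a minimizer, no direction lowers all of the largest $F_a$ at once, so some average of their gradients is zero. We take $\alpha$ to be the weights in this average. The equation that makes the average zero is also the equation that makes the probabilities $P_\theta(a)$ above sum to one in each state. We thus obtain a saddle point and a choice rule together.

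In the second part, we compare this rule with an arbitrary competitor by the Fenchel--Young inequality. The comparison is a single chain of inequalities, and every assertion of the theorem can be read from it.

\subsection{Related literature}

The theorem belongs to BDP, and theirs is the only earlier proof of it in full generality that we know. The tools we use are classical. Our contribution is the route through them, which removes most of the original argument; Section~\ref{sec:comparison} gives the details.

\paragraph{The original proof.} We keep two things from BDP.\footnote{Numbered references are to the version of their paper whose title appears in our bibliography.} Our Lemma~\ref{lem:bound} is a form of the conjugate calculation in their Lemma~5. The problem of minimizing a maximum over actions also appears in their paper, in the proof of Proposition~9, where it is obtained from the theorem and used for comparative statics. Here it is the starting point.

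\paragraph{Minimizing a maximum.} That zero lies in the convex hull of the active gradients at a minimizer is a standard fact; see \citet{john1948} and \citet{dm1971}. The shortest-vector argument by which we prove it is the usual steepest-descent argument of that literature. It is equally standard that a relative-interior condition makes a dual problem solvable \citep[Theorem~27.1]{rockafellar1970}. In our setting each fact takes a few lines, and we prove both.

\paragraph{Duality in information problems.} Certifying optimality by a dual bound and its equality case is a familiar method. \citet{dk2024} develop it for Bayesian persuasion, where they obtain the dual solution as a supergradient of the value function. \citet{bt1986} apply convex duality to rate distortion with generalized information measures. Two recent papers derive optimality conditions for particular costs: \citet{engh2026} treats mutual information on general spaces through entropic optimal transport, and \citet{ui2026} treats $\alpha$-divergence costs, some of which fall outside BDP's assumptions, through a closed form for the cost. Neither covers a general $f$.

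\section{Setup}

There is a finite set $\Theta$ of states, a full-support prior $\pi\in\Delta(\Theta)$, and a nonempty finite set $A\subset\RR^\Theta$ of actions. Action $a$ pays $a(\theta)$ in state $\theta$. On $\RR^\Theta$, we write $\ip{x}{y}$ for the usual inner product, $\|x\|$ for its norm, $\one$ for the vector of ones, and $a\pi$ for the vector with coordinates $a(\theta)\pi(\theta)$.

A \emph{choice rule} $P\in\Delta(A)^\Theta$ selects action $a$ in state $\theta$ with probability $P_\theta(a)$. It is convenient to group these probabilities by action, setting $P(a)=(P_\theta(a))_{\theta\in\Theta}$. A choice rule is then a family of vectors $P(a)\in\RR^\Theta_+$ with $\sum_{a}P(a)=\one$, and its expected payoff is
\[
    U(P)=\sum_{a\in A}\ip{a\pi}{P(a)}.
\]

\section{$f$-information cost functions}

Let $f\colon\RR^\Theta_+\to[0,+\infty]$ be convex and lower semicontinuous, with $f(\one)=0$. BDP let $f$ vary with the prior. Their theorem concerns one prior at a time, so we omit this dependence from the notation.

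\begin{definition}
For a choice rule $P$ and $\alpha\in\Delta(A)$, put
\[
    D_f(P\Vert\alpha)=\sum_{a\in A}\alpha(a)\,f\!\left(\frac{P(a)}{\alpha(a)}\right)
    \qquad\text{and}\qquad
    I_f(P)=\min_{\alpha\in\Delta(A)}D_f(P\Vert\alpha),
\]
where $0\,f(p/0)$ stands for $\lim_{t\to+\infty}f(\one+tp)/t$. We call $I_f(P)$ the \emph{$f$-information} of $P$, and any minimizing $\alpha$ an \emph{$f$-mean} of $P$.\footnote{The minimum is attained because $D_f(P\Vert\cdot)$ is lower semicontinuous. Indeed, under Assumption~\ref{ass} below, $t f(p/t)=\sup_y\{\ip{y}{p}-tf^\star(y)\}$ is a supremum of affine functions of $t\geq0$. For $t>0$ this is the identity $f=f^{\star\star}$ \citep[Theorem~12.2]{rockafellar1970}. For $t=0$ both sides are $0$ if $p=0$ and $+\infty$ otherwise.}
\end{definition}

The agent's problem is
\begin{equation}\label{eq:primal}
    \max_{P\in\Delta(A)^\Theta}\; U(P)-I_f(P).
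\end{equation}

\section{Optimality conditions}

\subsection{Duality}

Let $\dom f=\{x\in\RR^\Theta_+:f(x)<+\infty\}$. The conjugate of $f$ is
\[
    f^\star(y)=\sup_{x\in\dom f}\,\{\ip{y}{x}-f(x)\},\qquad y\in\RR^\Theta.
\]
We work under BDP's Assumption~1.

\begin{assumption}\label{ass}
The function $f$ meets three conditions:
\begin{enumerate}
    \item $f(x+tp)/t\to+\infty$ as $t\to+\infty$, whenever $x\in\dom f$ and $p\in\RR^\Theta_+\setminus\{0\}$.
    \item $f$ is strictly convex on each convex subset of $\{x:\partial f(x)\neq\varnothing\}$.
    \item $\one$ belongs to the relative interior of $\dom f$.
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) are what make $\nabla f^\star$ well defined, and BDP record this before stating their theorem. Specifically, under these conditions the convex function $f^\star$ is finite and differentiable on $\RR^\Theta$, and the Fenchel--Young inequality takes the following form: for all $x\in\RR^\Theta_+$ and $y\in\RR^\Theta$,
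\begin{equation}\label{eq:fy}
    \ip{y}{x}-f(x)\leq f^\star(y),\qquad\text{with equality if and only if } x=\nabla f^\star(y).
\end{equation}
The gradient $\nabla f^\star(y)$ always lies in $\dom f$, so it is non-negative.\footnote{Set $f=+\infty$ off $\RR^\Theta_+$. Then $f$ is closed, proper, and convex, and the limit in (i) holds for every $p\neq0$, since a ray in any other direction leaves the orthant. In \citet{rockafellar1970}, Corollary~13.3.1 gives the finiteness of $f^\star$ from (i), and Theorem~26.3 gives its differentiability from (ii). By Theorems~23.5 and~25.1, $f(x)+f^\star(y)=\ip{y}{x}$ holds exactly when $x\in\partial f^\star(y)=\{\nabla f^\star(y)\}$.} These textbook facts about $f^\star$ are all that the proof imports.

\subsection{Characterization theorem}

For $a\in A$, $\alpha\in\Delta(A)$, and $\lambda\in\RR^\Theta$, define
\[
    F_a(\lambda)=f^\star(a\pi-\lambda)+\ip{\lambda}{\one}
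    \qquad\text{and}\qquad
    L(\alpha,\lambda)=\sum_{a\in A}\alpha(a)F_a(\lambda).
\]
BDP's auxiliary problem is
\begin{equation}\label{eq:maxmin}
    \max_{\alpha\in\Delta(A)}\;\min_{\lambda\in\RR^\Theta}\;L(\alpha,\lambda).
\end{equation}
A pair $(\alpha,\lambda)$ is a \emph{saddle point} if $\alpha$ maximizes $L(\cdot,\lambda)$ and $\lambda$ minimizes $L(\alpha,\cdot)$.

\begin{theorem}[BDP, Theorem~2]\label{thm:main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}
    \item A choice rule $P$ solves \eqref{eq:primal} if and only if, for some saddle point $(\alpha,\lambda)$,
    \begin{equation}\label{eq:rule}
        P(a)=\alpha(a)\,\nabla f^\star(a\pi-\lambda)\qquad\text{for all } a\in A.
    \end{equation}
    Whenever $P$ and a saddle point $(\alpha,\lambda)$ satisfy \eqref{eq:rule}, $\alpha$ is an $f$-mean of $P$.
    \item The values of \eqref{eq:primal} and \eqref{eq:maxmin} are equal.
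\end{enumerate}
\end{theorem}

The complete proof is in the Appendix. It locates a saddle point by solving
\begin{equation}\label{eq:dual}
    \min_{\lambda\in\RR^\Theta}\;\Phi(\lambda),\qquad\text{where}\quad \Phi(\lambda)=\max_{a\in A}F_a(\lambda).
\end{equation}
The quadratic case shows the geometry behind this step.

\begin{example}[$\chi^2$-information]
Let $f(x)=\frac{\kappa}{2}\sum_\theta\pi(\theta)(x(\theta)-1)^2$ with $\kappa>0$, and write $\ell(\theta)=\lambda(\theta)/\pi(\theta)$. On the region where $a(\theta)-\ell(\theta)\geq-\kappa$ for all $a$ and $\theta$,
\[
    F_a(\lambda)=\sum_{\theta\in\Theta}\pi(\theta)a(\theta)+\frac{1}{2\kappa}\sum_{\theta\in\Theta}\pi(\theta)\bigl(a(\theta)-\ell(\theta)\bigr)^2 .
\]
If all actions have the same prior mean, minimizing the largest of these expressions amounts to finding the smallest ball in $L^2(\pi)$ that contains $A$. The center of this ball is an average of the actions on its boundary, and the weights in that average play the role of $\alpha$. Lemma~\ref{lem:saddle} in the Appendix is the same observation for a general $f$.
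\end{example}

\subsection{Relation to the original proof}\label{sec:comparison}

BDP's proof, in their Appendix~B, has five lemmas. It extends $I_f$ to improper rules, whose probabilities need not sum to one, and uses the convexity and lower semicontinuity of the extension. It regards the optimal payoff as a function of those sums, finds the domain of this value function, and shows that it is attained and concave. It then calls on three existence and duality results from \citet{rockafellar1970}: the existence of supergradients (Theorem~23.4), the Kuhn--Tucker saddle-point theorem (Theorem~28.3), and a minimax theorem (Corollary~37.3.1). Finally, it carries saddle points in both directions between \eqref{eq:maxmin} and a second maxmin problem, posed over improper rules and multipliers.

None of these steps is needed below, and no other duality theorem replaces them. Their work is done by Lemma~\ref{lem:saddle}, which uses only compactness and first derivatives. The proof never uses the convexity or semicontinuity of $I_f$, and the existence of an optimal rule is one of its conclusions.

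\newpage
\appendix
\begin{center}
    {\bf \Large Appendix}
\end{center}

\section{Proof of Theorem \ref{thm:main}}

The function $L(\alpha,\cdot)$ is convex and differentiable, with gradient $\one-\sum_a\alpha(a)\nabla f^\star(a\pi-\lambda)$. Since $\nabla f^\star$ is non-negative, it follows that
\begin{equation}\label{eq:foc}
    \lambda\text{ minimizes }L(\alpha,\cdot)
    \quad\Longleftrightarrow\quad
    \text{formula \eqref{eq:rule} defines a choice rule.}
\end{equation}

\begin{lemma}\label{lem:saddle}
There is a saddle point. Moreover, the inner minimum in \eqref{eq:maxmin} is always attained.
\end{lemma}

\begin{proof}
By the definition of $f^\star$,
\[
    F_a(\lambda)=\sup_{x\in\dom f}\,\{\ip{a\pi}{x}-f(x)-\ip{\lambda}{x-\one}\}.
\]
So $F_a(\lambda)$ depends only on the orthogonal projection of $\lambda$ onto $E=\operatorname{span}(\dom f-\one)$. By Assumption~\ref{ass}(iii), $E$ has a basis $(e_i)$ with $\one\pm e_i\in\dom f$ for all $i$. Evaluating the expression in braces at these finitely many points gives a constant $c$ such that
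\[
    F_a(\lambda)\geq|\ip{\lambda}{e_i}|-c\qquad\text{for all } a,\ i,\ \lambda.
\]
The maximum $\Phi$ of the $F_a$ and their averages $L(\alpha,\cdot)$ are continuous and inherit both properties. Their sublevel sets in $E$ are therefore compact, and they attain their minima over $\RR^\Theta$.

Let $\lambda$ minimize $\Phi$, and let $B=\{a\in A:F_a(\lambda)=\Phi(\lambda)\}$. Choose $\alpha\in\Delta(A)$, supported on $B$, to make the vector
\[
    z=\sum_{a\in B}\alpha(a)\nabla F_a(\lambda)
\]
as short as possible. For $a\in B$, moving from $z$ toward $\nabla F_a(\lambda)$ cannot decrease the norm, so $\ip{\nabla F_a(\lambda)}{z}\geq\|z\|^2$. If $z\neq0$, then for small $t>0$ we have $F_a(\lambda-tz)<\Phi(\lambda)$ for every $a$: by this inequality when $a\in B$, and by continuity when $a\notin B$. This contradicts the choice of $\lambda$.

Thus $z=0$. As $z$ is the gradient of $L(\alpha,\cdot)$ at $\lambda$, the point $\lambda$ minimizes $L(\alpha,\cdot)$. As $\alpha$ is supported on $B$, it maximizes $L(\cdot,\lambda)$.
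\end{proof}

\begin{lemma}\label{lem:bound}
For every choice rule $P$, every $\alpha\in\Delta(A)$, and every $\lambda\in\RR^\Theta$,
\[
    U(P)-D_f(P\Vert\alpha)\leq L(\alpha,\lambda),
\]
with equality if and only if \eqref{eq:rule} holds.
\end{lemma}

\begin{proof}
For $t\geq0$, $p\in\RR^\Theta_+$, and $y\in\RR^\Theta$,
\[
    \ip{y}{p}-t f(p/t)\leq t f^\star(y),\qquad\text{with equality if and only if } p=t\,\nabla f^\star(y).
\]
For $t>0$, this is \eqref{eq:fy} at $x=p/t$. For $t=0$, the right side is $0$, while the left side is $0$ if $p=0$ and, by Assumption~\ref{ass}(i), $-\infty$ otherwise. Take $(t,p,y)=(\alpha(a),P(a),a\pi-\lambda)$, sum over $a$, and use $\sum_aP(a)=\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\alpha,\lambda)$ be any saddle point; there is at least one by Lemma~\ref{lem:saddle}. Define $P$ by \eqref{eq:rule}. By \eqref{eq:foc}, $P$ is a choice rule. For any choice rule $Q$ with $f$-mean $\beta$, two uses of Lemma~\ref{lem:bound} give
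\begin{equation}\label{eq:chain}
    U(Q)-I_f(Q)\;\leq\;L(\beta,\lambda)\;\leq\;L(\alpha,\lambda)\;=\;U(P)-D_f(P\Vert\alpha)\;\leq\;U(P)-I_f(P).
\end{equation}
Hence $P$ solves \eqref{eq:primal}.

For $Q=P$, the two ends of \eqref{eq:chain} agree. So $\alpha$ is an $f$-mean of $P$, and the value of \eqref{eq:primal} is $L(\alpha,\lambda)$. This is also the value of \eqref{eq:maxmin}, because for every $\gamma\in\Delta(A)$,
\[
    \min_\mu L(\gamma,\mu)\leq L(\gamma,\lambda)\leq L(\alpha,\lambda)=\min_\mu L(\alpha,\mu).
\]

Conversely, suppose that $Q$ solves \eqref{eq:primal}. The two ends of \eqref{eq:chain} agree again, so all of its inequalities are equalities. By Lemma~\ref{lem:bound}, the first gives
\[
    Q(a)=\beta(a)\,\nabla f^\star(a\pi-\lambda)\qquad\text{for all }a\in A.
\]
Since $Q$ is a choice rule, \eqref{eq:foc} shows that $\lambda$ minimizes $L(\beta,\cdot)$. The second equality shows that $\beta$ maximizes $L(\cdot,\lambda)$. Thus $(\beta,\lambda)$ is a saddle point that generates $Q$ through \eqref{eq:rule}.
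\end{proof}

\end{document}
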